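\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage[onehalfspacing]{setspace}
\usepackage{geometry}
\usepackage{indentfirst}
\usepackage[authoryear,round]{natbib}

\newtheorem{tm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{obs}{Observation}
\newtheorem{df}{Definition}

\begin{document}

\title{Bargaining with Private Disagreement Payoffs:\\
A Proof from the Two Worst-Off Types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Van Damme and Lang proved that, when two bargainers face a linear Pareto
frontier and have privately known disagreement payoffs with a full-support
prior, an \textit{ex-post} efficient mechanism gives all types of a player
the same interim utility. We derive their theorem from one misreport by one
worst-off type of each player. The proof needs neither the minimax theorem
nor the auxiliary fact that each player can secure her \textit{ex-ante}
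utility, and it extends to intervals of types. We also give a short proof of
the companion result for a non-linear frontier and a player with two types.
\end{abstract}

\section{Introduction}

This paper concerns two bargainers who know what every agreement is worth to
each of them, and who know that failing to agree is wasteful, but who are
privately informed about their own payoffs from such a failure. The main
theorem of \citet{DL} says that, with a linear Pareto frontier and a prior
of full support, this information has no effect on the interim utilities in
an efficient mechanism, however the types are correlated. Our purpose is to
give a simpler proof of that theorem.

The argument can be told in an example. Two partners report their outside
options to a mediator, who then divides one dollar between them. Take the
type of each partner that expects the smallest share, and suppose that she
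lies by drawing her report from the distribution that the other worst-off
type expects of her. Whichever of the two does this, she faces the same
distribution of report pairs. The two lies are therefore worth one dollar
together. If neither is profitable, the two smallest expected shares add up
to at least one dollar. But the two average shares add up to exactly one
dollar, so no type can expect more than the smallest share on her side.

Earlier proofs begin by finding a strategy that protects a player against
every report of her opponent. \citet{DL} regard the prior as a correlated
equilibrium of an auxiliary constant-sum game and, building on \citet{FO90},
use the value of that game and its maximin strategies. Related results are
\citet[Proposition 3.8]{VI06}, on correlated equilibria, and
\citet[Proposition 1]{KNPW}, on mechanisms for two agents with opposed
interests; see \citet{KST} for an account of both. The simplest earlier
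proof that we know, and the closest to ours, is that of
\citet[Lemma 1]{KST}. It replaces the maximin strategy by the
\textit{ex-ante} distribution of a player's own actions, and uses the
opponent's equilibrium conditions to show that this distribution secures the
player's \textit{ex-ante} payoff.

That proof is already short. Ours removes its first step, the securing
property, and puts no lemma in its place. As a result, it consults the
incentive constraints of two types, where the earlier proofs consult those
of all types. The ingredients are familiar: the use of one player's belief
as a strategy for the other is in \citet{FO90}, and the crossing of two
strategies is the usual device for showing that all saddle points have the
same payoff. Our contribution is to apply them to the two worst-off types,
which turns out to be enough.

Section 2 sets out the model. Section 3 proves the theorem, compares the
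proof with its predecessors and records some by-products. Section 4 treats a
non-linear frontier when one player has two types, and Section 5 concludes.
The Appendix has the details for intervals of types.

\section{The model}

We use the model of \citet{DL}, leaving out the assumptions that we do not
need. There are two expected utility maximizers, $i=1,2$, and $j$ denotes
the opponent of $i$. The finite set $A$ of alternatives consists of the
disagreement outcome $a_0$ and a set $A^0$ of agreements. Agreement $a$
gives player $i$ the commonly known utility $u_i^a$. Disagreement gives her
$t_i$, her privately known type, which lies in a finite set
$T_i\subset\mathbb{R}$.

The types have a common prior $f$ on $T=T_1\times T_2$, whose marginals
$f_1$ and $f_2$ are strictly positive. The belief of type $t_i$ is
$f_i^c(t_j|t_i)=f(t)/f_i(t_i)$. The prior has \textit{full support} if it is
positive on all of $T$.

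Disagreement is inefficient: each $t\in T$ is Pareto dominated by the
utility pair of some lottery $\alpha(t)$ over $A^0$. Let $\partial U$ be the
Pareto frontier of the set of utility pairs of lotteries over $A^0$. We call
$\partial U$ \textit{linear} if it lies on a line of negative slope. In that
case we rescale the utilities so that $u_1+u_2=1$ on $\partial U$.

\subsection{Mechanisms and their properties}

A \textit{rule} is a map $\mu:T\to\Delta(A)$ from report pairs to lotteries.
Let $\mu^a$ and $\mu^0$ be the probabilities that it gives to $a$ and to
$a_0$. Against a truthful opponent, type $t_i$ obtains from the report $x_i$
the interim utility
\begin{equation}\label{interim}
U_i^\mu(x_i|t_i)=\sum_{t_j\in T_j}f_i^c(t_j|t_i)
\Big[\mu^0(x_i,t_j)\,t_i+\sum_{a\in A^0}\mu^a(x_i,t_j)\,u_i^a\Big].
\end{equation}
Write $U_i^\mu(t_i)=U_i^\mu(t_i|t_i)$. A \textit{mechanism} is a rule that
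is incentive compatible: $U_i^\mu(t_i)\geq U_i^\mu(x_i|t_i)$ for all $i$,
$t_i$ and $x_i$. Under truthtelling, player $i$ has the \textit{ex-post}
utility $u_i^\mu(t)=\mu^0(t)t_i+\sum_{a\in A^0}\mu^a(t)u_i^a$ and the
average utility
\[
EU_i^\mu=\sum_{t_i\in T_i}f_i(t_i)U_i^\mu(t_i)=\sum_{t\in T}f(t)u_i^\mu(t).
\]

\begin{df}
A rule $\mu$ is efficient if $u^\mu(t)\in\partial U$ whenever $f(t)>0$, and
strongly efficient if this holds at every $t\in T$.
\end{df}

\begin{df}
A rule $\mu$ is type-independent if, for each player $i$, the number
$U_i^\mu(t_i)$ is the same for all $t_i\in T_i$.
\end{df}

Under full support the two notions of efficiency coincide. A strongly
efficient rule has $\mu^0(t)=0$ for all $t$, because moving weight from
$a_0$ to $\alpha(t)$ would be a Pareto improvement. For such a rule,
\eqref{interim} becomes
\begin{equation}\label{belief}
U_i^\mu(x_i|t_i)=\sum_{x_j\in T_j}f_i^c(x_j|t_i)\,u_i^\mu(x_i,x_j).
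\end{equation}
The true type enters \eqref{belief} only through its belief. Maximizing over
$x_i$ gives the following, which contains Observation 1 of \citet{DL}.

\begin{obs}\label{same}
In a strongly efficient mechanism, two types of a player who hold the same
belief have the same interim utility. In particular, under an independent
prior all efficient mechanisms are type-independent.
\end{obs}

\section{The linear case}

The next statement combines Theorem 1 and Corollary 1 of \citet{DL}.

\begin{tm}\label{main}
Let $\partial U$ be linear. Then every strongly efficient mechanism is
type-independent. In particular, when $f$ has full support, so is every
efficient mechanism.
\end{tm}

\begin{proof}[Proof of Theorem \ref{main}]
For $i=1,2$, let $s_i$ be a type that minimizes $U_i^\mu$, and put
\begin{equation}\label{lie}
w_i=\sum_{x\in T}f_2^c(x_1|s_2)\,f_1^c(x_2|s_1)\,u_i^\mu(x).
\end{equation}
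By \eqref{belief}, $w_i$ is what type $s_i$ gets by drawing her report from
$f_j^c(\cdot|s_j)$, so $U_i^\mu(s_i)\geq w_i$. Since $u_1^\mu+u_2^\mu=1$ on
$T$,
\begin{equation}\label{key}
\min U_1^\mu+\min U_2^\mu\;\geq\;w_1+w_2\;=\;1\;=\;EU_1^\mu+EU_2^\mu .
\end{equation}
As all types have positive probability, the minimum of $U_i^\mu$ is strictly
below its average unless $U_i^\mu$ is constant. Hence both functions are
constant.
\end{proof}

Incentive compatibility was used only for $s_1$ and $s_2$. The proof
therefore also tells us who can manipulate a type-dependent rule, and by how
much.

\begin{prop}\label{gain}
Let $\partial U$ be linear and let $\mu$ be a strongly efficient rule, not
necessarily incentive compatible. For $i=1,2$, let $s_i$ be any minimizer of
$U_i^\mu$, and let $g_i=\max_{x_i}U_i^\mu(x_i|s_i)-U_i^\mu(s_i)$ be the most
that this type can gain by lying. Then
\[
g_1+g_2\;\geq\;(EU_1^\mu-\min U_1^\mu)+(EU_2^\mu-\min U_2^\mu).
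\]
\end{prop}

\begin{proof}[Proof of Proposition \ref{gain}]
With $w_i$ as in \eqref{lie}, we have $U_i^\mu(s_i)+g_i\geq w_i$. Add over
$i$ and use the two equalities in \eqref{key}.
\end{proof}

Three remarks complete this Section.\vspace{2mm}

\noindent\textbf{Remark 1: The step that is saved.}

\noindent In our notation, the argument of \citet{KST} has three steps for
each player $i$.
\begin{enumerate}
\item[(a)] Drawing the report from $f_i$ gives player $i$ at least
$EU_i^\mu$ against every report $x_j$. Otherwise player $j$ would gain
\textit{ex ante} by having all his types report $x_j$.
\item[(b)] Each type of $i$ can report in this way, so
$\min U_i^\mu\geq EU_i^\mu$.
\item[(c)] A function whose minimum equals its average is constant.
\end{enumerate}
In \citet{DL}, the minimax theorem takes the place of (a). The proof above
has counterparts of (b) and (c) only. With $n$ types per player, it uses
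$2(n-1)$ incentive constraints, whereas (a), carried out for both players,
draws on all $2n(n-1)$ of them.

Step (a) is not implicit in our proof, for it does not follow from the
constraints that we use. Let rows be types of player 1 and columns be types
of player 2, and take
\[
f=\frac17\begin{pmatrix}1&1&1\\1&1&2\end{pmatrix},\qquad
u_1^\mu=1-u_2^\mu=\begin{pmatrix}1&0&1/2\\0&1&1/2\end{pmatrix}.
\]
Under this rule every type has interim utility $1/2$, so we may take the
first row and the first column as $s_1$ and $s_2$. These two types get $1/2$
from every report, and our proof applies. Yet $f_1=(3/7,4/7)$ gives player 1
only $3/7$ against the first column, so (a) fails. (The third type of player
2 would like to lie.)\vspace{2mm}

\noindent\textbf{Remark 2: Constant \textit{ex-post} utilities.}

\noindent In Theorem \ref{main}, let $f$ have full support and let $v_i$ be
the constant value of $U_i^\mu$. Any pair of types can now serve as
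$(s_1,s_2)$, and equality in \eqref{key} gives $w_i=v_i$. The random report
has full support, so $U_i^\mu(x_i|s_i)=v_i$ for all $x_i$ and $s_i$. By
\eqref{belief}, each vector $(u_1^\mu(x_1,x_2)-v_1)_{x_2\in T_2}$ is then
orthogonal to all beliefs of player 1. If these beliefs span
$\mathbb{R}^{T_2}$, as they do under the full rank condition of
\citet{CM88} for both players, then $u^\mu$ is constant. This recovers
Proposition 3 of \citet{DL}; see also \citet{KNPW}.\vspace{2mm}

\noindent\textbf{Remark 3: Intervals of types.}

\noindent In a footnote to their theorem, \citet{DL} conjecture that it
extends to intervals of types and a continuous density. For constant-sum
games in which types do not enter payoffs, Lemma 1 of \citet{KST} already
gives the conclusion for almost every type, on general type spaces. On
compact intervals our proof gives it for every type, once we check that
interim utility is continuous. This is done in the Appendix.

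\begin{prop}\label{interval}
Let $T_1$ and $T_2$ be non-degenerate compact intervals, let the prior have
a continuous and strictly positive density $f$ on $T$, and let $\partial U$
be linear. If a Borel measurable rule is incentive compatible for every type
and has $u^\mu(t)\in\partial U$ with probability one, then it is
type-independent.
\end{prop}

\section{The non-linear case}

Without linearity, the sum of the utilities varies along the frontier and
\eqref{key} is lost. Indeed, \citet[Theorem 2]{DL} give an efficient,
type-dependent mechanism with three types per player. They also show that
there is no such mechanism when a player has two types. Their proof orders
the other player's types, compares likelihood ratios and merges types to
deal with ties. These steps can be replaced by a double sum, as in the
standard proof of Chebyshev's sum inequality.

\begin{tm}\label{two}
Let $f$ have full support and let one player have exactly two types. Then,
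whatever the shape of $\partial U$, every efficient mechanism is
type-independent.
\end{tm}

\begin{proof}[Proof of Theorem \ref{two}]
Say $T_1=\{s,s'\}$, and let $q$ and $q'$ be the beliefs of these two types.
For $y,z\in T_2$, put $D(y,z)=q(y)q'(z)-q(z)q'(y)$. This number is zero
exactly when $y$ and $z$ hold the same belief. Write
$d=u_2^\mu(s,y)-u_2^\mu(s,z)$ and $d'=u_2^\mu(s',y)-u_2^\mu(s',z)$. Neither
of $y$ and $z$ gains by imitating the other, so
\[
f_1(s)q(y)d+f_1(s')q'(y)d'\geq0,\qquad
f_1(s)q(z)d+f_1(s')q'(z)d'\leq0 .
\]
Multiplying these by $q'(z)$ and $q'(y)$, respectively, and subtracting
gives $D(y,z)d\geq0$. Along $\partial U$ each utility is a strictly
decreasing function of the other, so
\begin{equation}\label{pair}
D(y,z)\,[u_1^\mu(s,y)-u_1^\mu(s,z)]\leq0 .
\end{equation}
Since $D$ is antisymmetric and $\sum_zD(y,z)=q(y)-q'(y)$, the sum of the
left-hand side over all $(y,z)$ is $2[U_1^\mu(s)-U_1^\mu(s|s')]$. Together
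with the incentive constraint of $s'$, this yields
\[
U_1^\mu(s)\leq U_1^\mu(s|s')\leq U_1^\mu(s').
\]
The same holds with $s$ and $s'$ interchanged. Thus $U_1^\mu$ is constant,
and equality holds in \eqref{pair} and in its analogue for $s'$. In
particular, $u_1^\mu(\cdot,y)=u_1^\mu(\cdot,z)$ whenever $y$ and $z$ hold
different beliefs.

If all types of player 2 hold the same belief, $U_2^\mu$ is constant by
Observation \ref{same}. Otherwise, any two of his types differ in belief
either from each other or from a common third type. Then $u_1^\mu(x,y)$ does
not depend on $y$, so it equals the constant $U_1^\mu(x)$. By efficiency,
$u_2^\mu$ is constant too, and so is $U_2^\mu$.
\end{proof}

\section{Conclusion}

Any two opposing types can each bring about the same lottery by a unilateral
misreport. On a linear frontier that lottery exhausts the surplus. When the
two types are the worst-off ones, nothing remains with which to reward any
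other type, and this is the theorem of \citet{DL}. A mediator who insists on
efficiency and lets interim utilities vary with the outside options thus
always gives one of these two types a reason to lie.

\newpage
\begin{center}
{\large\textbf{Appendix: Proof for intervals of types}}
\end{center}

\begin{proof}[Proof of Proposition \ref{interval}]
Sums over types are now integrals. The marginal density $f_i$ is continuous
and positive, so $f_i^c=f/f_i$ is uniformly continuous on $T$. Let $K$ bound
the absolute values of all types and all agreement utilities. By
\eqref{interim}, for every report $x_i$,
\[
|U_i^\mu(x_i|t_i)-U_i^\mu(x_i|t_i')|\leq|t_i-t_i'|
+K\int_{T_j}|f_i^c(t_j|t_i)-f_i^c(t_j|t_i')|\,dt_j .
\]
The right-hand side does not depend on $x_i$ and tends to zero as
$t_i'\to t_i$. Hence $U_i^\mu(t_i)=\max_{x_i}U_i^\mu(x_i|t_i)$ is continuous
in $t_i$, and it has a minimizer $s_i$.

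Because $f>0$, we have $\mu^0(x)=0$ and $u_1^\mu(x)+u_2^\mu(x)=1$ for all
$x$ outside a Lebesgue null set. That set is also null under the density
$f_2^c(x_1|s_2)f_1^c(x_2|s_1)$. Define $w_i$ by the integral version of
\eqref{lie}. By Fubini's theorem,
\[
w_i=\int_{T_i}f_j^c(x_i|s_j)\,U_i^\mu(x_i|s_i)\,dx_i\leq U_i^\mu(s_i),
\]
and $w_1+w_2=1=EU_1^\mu+EU_2^\mu$. So \eqref{key} holds. For each $i$, the
continuous non-negative function $U_i^\mu-\min U_i^\mu$ therefore has
integral zero against the positive density $f_i$, and it vanishes
everywhere.
\end{proof}

\end{document}
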